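\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Resonant Loss and Nonresonant Bounds for the Geoneutrino Flux\\ with Sterile Neutrinos and Nonstandard Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a sterile neutrino and a nonstandard interaction (NSI) acting together can change the geoneutrino flux by far more than the few percent estimated so far. With $|U_{e4}|=0.1$, a mass splitting of $7\times10^{-6}$~eV$^2$ and a sterile potential about eight times the charged-current one, antineutrinos are resonant in the mantle. In a uniform Earth the mantle flux at 2.2~MeV falls by 42\% and the total flux by 25\%, while the survival probability at JUNO moves by less than 0.005. For a layered Earth we prove that the loss is at least 16\% for the whole mantle and 25\% for the lower mantle. Away from level crossings we give the flux in closed form, with an explicit error bound, for any number of neutrinos, any NSI and any radial Earth model.
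\end{abstract}

\maketitle

\section{Introduction}

Light sterile neutrinos and NSI are two of the simplest extensions of three-flavor oscillations. They occur together if the sterile state feels a new force, and the resulting matter potential may be much larger than the weak one \cite{enw,pospelov,kopp,cp}. Sterile states with splittings near $10^{-5}$~eV$^2$ have also been studied, with standard potentials, in the Sun and the Earth \cite{dhs,liao}.

Geoneutrinos cross thousands of kilometers at energies of a few MeV, and they measure the radiogenic heat of the mantle \cite{flm}. The standard matter effect on them has been computed numerically \cite{wan,mao,magnus}; Ref.~\cite{wan} finds $+0.3\%$. Yan \cite{yan} added a sterile neutrino and NSI, found changes of about 2\% at selected parameter values, and concluded that the effect is a few percent or less. As far as we know this is still the only such estimate. The other study of new physics with geoneutrinos concerns neutrino decay \cite{decay}.

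In this paper we establish where the few-percent estimate holds and show that it can fail. When the energy levels are separated, Eqs.~(\ref{closed})--(\ref{vacbound}) give the flux and bound the matter effect for all mixings and NSI. When a sterile level crosses $\bar\nu_1$ in the mantle, a Mikheyev--Smirnov--Wolfenstein resonance \cite{msw} removes a large part of the flux, Eqs.~(\ref{uniform}) and (\ref{main}). The tools are standard: the adiabatic basis \cite{kato}, a speed limit of Mandelstam--Tamm type \cite{mt}, and perturbation bounds for spectral projectors \cite{dk}. All numbers follow from the displayed formulas, without simulation.

\section{Origin of Geoneutrinos}

Inverse beta decay detects the $\bar\nu_e$ of the $^{238}$U and $^{232}$Th chains between 1.8 and 3.3~MeV, most of them below 2.3~MeV \cite{flm,decay}. Let $w(\vec r)$ be the activity of one chain in the region of interest, and $L$ the distance to the detector. The flux at energy $E$ is the unoscillated flux times
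\begin{equation}
\overline P=\int \frac{w\,d^3r}{4\pi L^2}\,P ,\qquad \int \frac{w\,d^3r}{4\pi L^2}=1,
\end{equation}
where $P$ is the survival probability. An overline always denotes this flux average.

We put the detector on the surface, $R=6371$~km. The measure can be written along rays or, after the azimuthal integration, on spheres:
\begin{equation}\label{measure}
\frac{d^3r}{4\pi L^2}=dL\,\frac{d\Omega}{4\pi}=\frac{r\,dr}{2R}\,\frac{dL}{L}.
\end{equation}
On the sphere of radius $r$, $L$ runs between $L_\pm=R\pm r$. We write $\Lambda_r=\ln(L_+/L_-)$, and $\overline P(r)$ for the average over this sphere.

\section{The Earth Model}

The derivations do not assume a particular set of layers. For numerical values we use Table~\ref{earth}. Its crust and its uranium abundances are those of Ref.~\cite{yan}, and its deeper densities are rounded layer averages of PREM \cite{prem}. We take one electron and one neutron per two nucleons, so that
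\begin{equation}
v\equiv\sqrt2G_Fn_e=1.933\times10^{-4}\ {\rm km}^{-1}\,\frac{\rho}{{\rm g/cm^3}} .
\end{equation}

\begin{table}[b]
\caption{Earth model. The depth of the base and $G$ are in km, densities in g/cm$^3$, and U in ppm. The share refers to the unoscillated uranium flux. The last column is an upper bound.}
\label{earth}
\footnotesize
\begin{tabular}{lccccccc}
\hline
Layer & Base & $\rho$ & U & $G$ & Share & $\overline{\Lambda^{-1}}$ & $\overline{\rho_{\max}}$\\
\hline
Upper crust & 15 & 2.6 & 2.8 & 58.0 & 0.725 & 0.129 & 3.25\\
Lower crust & 25 & 2.9 & 0.2 & 32.2 & 0.032 & 0.155 & 3.57\\
Upper mantle & 670 & 3.6 & 0.012 & 1162 & 0.086 & 0.262 & 4.41\\
Lower mantle & 2891 & 4.85 & 0.012 & 1563 & 0.156 & 0.512 & 6.79\\
Core & 6371 & 11 & 0 & & & & \\
\hline
\end{tabular}
\end{table}

A layer $r_1<r<r_2$ has the geometric factor \cite{flm}
\begin{equation}
G=\left[\frac r2-\frac{R^2-r^2}{4R}\Lambda_r\right]_{r_1}^{r_2},
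\end{equation}
and within it $\overline{\Lambda^{-1}}=(r_2^2-r_1^2)/4RG$.

Let $\rho_{\max}$ be the largest density on a path. A path from radius $r$ crosses an interface at radius $a<r$ when $L>L_a=\sqrt{R^2-a^2}+\sqrt{r^2-a^2}$. This holds for a fraction $\ln(L_+/L_a)/\Lambda_r$ of the flux. The numerator decreases with $r$, so we evaluate it at $r_1$ and sum over the density steps to obtain the last column.

For the whole Earth, $\overline{\rho_{\max}}\le3.92$, $\overline{\rho}\ge3.04$ and $\overline{\Lambda^{-1}}\le0.202$. The mean density along any path lies between 2.6 and 9.2~g/cm$^3$.

\section{Neutrino Oscillation in Vacuum}

For any number of neutrinos put $p_i=|U_{ei}|^2$, $k_i=m_i^2/2E$ and $k_{ji}=k_j-k_i$. Then $P=|\sum_ip_ie^{-ik_iL}|^2$, and Eq.~(\ref{measure}) gives
\begin{equation}\label{vac}
\overline P_{\rm vac}(r)=\sum_ip_i^2+\frac{2}{\Lambda_r}\sum_{i<j}p_ip_j\Big[{\rm Ci}(|k_{ji}|L)\Big]_{L_-}^{L_+},
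\end{equation}
where Ci is the cosine integral. For three flavors we use $(p_1,p_2,p_3)=(0.676,0.302,0.022)$ and $\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$ \cite{juno}, so
\begin{equation}
k\equiv k_{21}=0.190\ {\rm km}^{-1}\,({\rm MeV}/E).
\end{equation}
The standard mantle value is $\sum p_i^2=0.549$. With the crust included it is 0.56 at 2.2~MeV.

Suppose that extra mass eigenstates carry a total electron content $\eta$. The amplitude is then $(1-\eta)A_3+\eta A_s$, where $A_3$ is the three-flavor amplitude and $|A_s|\le1$. If the new oscillations average out, the flux is multiplied by $(1-\eta)^2$ up to $O(\eta^2)$. For $\eta=0.01$ this is the 2\% loss of Ref.~\cite{yan}.

\section{Geoneutrino Oscillation inside the Earth}

Up to a multiple of the identity, antineutrinos evolve with
\begin{equation}\label{ham}
H={\rm diag}(k_i)+V,\quad V=-vM,\quad M=\Pi_e+\tfrac12\Pi_s+\epsilon .
\end{equation}
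Here $\Pi_e$ and $\Pi_s$ project on the electron flavor and on the sterile flavors, and $\epsilon$ is any Hermitian NSI matrix.

Norms are operator norms. The \emph{spread} of a Hermitian matrix is its largest eigenvalue minus its smallest. We call the spread of $M$ $\xi$; without NSI, $\xi=1$. A density step is treated as the limit of a thin ramp. We need three facts about Eq.~(\ref{ham}).

\emph{Separated levels.} Let $V$ depend only on the radius. Let $u(r)$ be the sum of the spreads of the increments $dV$ from outside the Earth down to $r$. If $M$ is constant and the density grows with depth, then $u=\xi v$. Order the masses increasingly and assume
\begin{equation}\label{gaps}
\gamma_m\equiv k_{m+1}-k_m-u(0)>0,\qquad \frac1\gamma\equiv\sum_m\frac1{\gamma_m}.
\end{equation}
By Weyl's inequality, $dV$ changes any difference of the eigenvalues $\lambda_i$ of $H$ by at most $|du|$. Hence $\lambda_{m+1}-\lambda_m\ge\gamma_m$ everywhere.

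Fix the phases of the eigenvectors $|i,r\rangle$ by $\langle i|d|i\rangle=0$. In this basis the levels are coupled by the anti-Hermitian matrix $K_{ij}=\langle i|dV|j\rangle/(\lambda_j-\lambda_i)$, with $K_{ii}=0$.

The sum $\sum_{i\ne j}|\langle i|dV|j\rangle|^2$ is a variance, so it is at most $(du/2)^2$. The part of column $j$ with $i<j$, together with the matching row, therefore has norm at most $|du|/2\gamma_{j-1}$. Summing over $j$ gives $\|K\|\le|du|/2\gamma$.

In the interaction picture the state moves only through $K$, and $P$ is the expectation of a fixed projector $Q$. Since $\|[K,Q]\|\le\|K\|$, a path whose smallest radius is $r_0$ obeys
\begin{equation}\label{adiab}
\Big|P-\big|\textstyle\sum_ib_ie^{-i\int\lambda_idx}\big|^2\Big|\le\dfrac{2u(r_0)-u(r)-u(R)}{2\gamma},
\end{equation}
where $b_i=\langle e|i,R\rangle\langle i,r|e\rangle$.

\emph{Arbitrary masses.} Let $Q$ be any fixed projector, $B=QH(1-Q)$, and $\Theta=\int\|B\|dx\le\pi/2$. Start from a state $\psi$ with $Q\psi=0$. The derivative of $\|Q\psi\|$ is at most $\|B\|(1-\|Q\psi\|^2)^{1/2}$, so $\|Q\psi\|\le\sin\Theta(x)$.

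This component acts back on $(1-Q)\psi$ through $B^\dagger$. Any amplitude $A$ between states in the range of $1-Q$ therefore differs from its value $A_0$ at $B=0$ by at most $\int\sin\Theta\,d\Theta$:
\begin{equation}\label{leak}
|A-A_0|\le1-\cos\Theta .
\end{equation}

For example, let $Q$ project on the extra mass eigenstates, put $\sin\theta=\|Q-\Pi_s\|$, and let $\epsilon$ have no active--sterile entries. Then $\|B\|=\|[Q-\Pi_s,V]\|\le\xi v\sin\theta$. At each end of the path, an off-diagonal rotation by $\arcsin\sqrt\eta$ relates $|e\rangle$ to its normalized light part. For all masses and density profiles, the survival amplitude thus differs from that of the three light states by at most $1-\cos\Theta$, with
\begin{equation}\label{theta}
\Theta=2\arcsin\sqrt\eta+\xi\sin\theta\int v\,dx ,
\end{equation}
provided $\Theta\le\pi/2$.

\emph{Sources along a ray.} Let $x$ be the distance from the detector in a fixed direction, and $S(x)$ the evolution operator from that point to the detector. The state $\psi=S^\dagger|e\rangle$ obeys $\psi'=iH\psi$. With brackets denoting expectations in $\psi$, we have $P=\langle\Pi_e\rangle$. For any Hermitian $Y(x)$ and any weight $f(x)$ of compact support, integration by parts gives
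\begin{equation}\label{ray}
\int f\,\langle i[H,Y]\rangle\,dx=\int\langle Y\rangle\,df+\int f\,\langle dY\rangle .
\end{equation}

\section{Calculation of Geoneutrino Flux}

\subsection{Away from level crossings}

Assume Eq.~(\ref{gaps}) and fix the source radius $r$. The point at a fraction $t$ of the path has radius
\begin{equation}
r_t^2=(1-t)R^2+tr^2-t(1-t)L^2 ,
\end{equation}
which decreases with $L$. Let $\tilde u(L)$ and $\omega_{ij}(L)$ be the path means of $u$ and $\lambda_j-\lambda_i$. It follows that $\tilde u$ is nondecreasing in $L$ and that $|d\omega_{ij}|\le d\tilde u$.

The phase $\phi_{ij}=L\omega_{ij}$ satisfies $dL/L=d\phi_{ij}/\phi_{ij}-d\omega_{ij}/\omega_{ij}$. Hence
\begin{equation}\label{trick}
\int_{L_-}^{L_+}e^{i\phi_{ij}}\frac{dL}{L}=I_{ij}-\int e^{i\phi_{ij}}\frac{d\omega_{ij}}{\omega_{ij}},
\end{equation}
where $I_{ij}=[{\rm Ci}\,\phi_{ij}+i\,{\rm Si}\,\phi_{ij}]_{L_-}^{L_+}$. For $i<j$ the last term is at most $(\tilde u_+-\tilde u_-)/\gamma_{j-1}$ in modulus, with $\tilde u_\pm=\tilde u(L_\pm)$.

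Since $\sum|b_i|\le1$, we also have $2|b_j|\sum_{i<j}|b_i|\le1/2$. Averaging Eq.~(\ref{adiab}) over the sphere now shows that the closed form
\begin{equation}\label{closed}
P_c(r)=\sum_i|b_i|^2+\frac2{\Lambda_r}\,{\rm Re}\sum_{i<j}b_ib_j^*I_{ij}
\end{equation}
satisfies
\begin{equation}\label{closederr}
|\overline P(r)-P_c(r)|\le\frac1{2\gamma}\left[2\overline{u(r_0)}-u(r)-u(R)+\frac{\tilde u_+-\tilde u_-}{\Lambda_r}\right].
\end{equation}
Equation~(\ref{closed}) needs the phases on only two paths, the shortest and the longest. It extends the shell formula of Ref.~\cite{flm} to oscillations in layered matter.

To compare with vacuum, add at each end of the path a stretch of zero length on which $V$ returns to zero along its radial history. Then $b_i$ becomes $p_i$, and the right side of Eq.~(\ref{adiab}) becomes $u(r_0)/\gamma$. Replacing $\omega_{ij}(L_\pm)$ by $k_{ji}$ changes $I_{ij}$ by at most $(\tilde u_++\tilde u_-)/\gamma_{j-1}$. Therefore
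\begin{equation}\label{vacbound}
|\overline P(r)-\overline P_{\rm vac}(r)|\le\frac1\gamma\left[\overline{u(r_0)}+\frac{\tilde u_+}{\Lambda_r}\right].
\end{equation}
Both bounds hold for all mixing angles, CP phases and radial source distributions.

Now take Table~\ref{earth}, $E\le3.3$~MeV and $\xi\le2$, the order of magnitude that global fits leave for active NSI \cite{coloma}. Allow up to ten sterile states, each separated from the level below by at least 0.1~eV$^2$. Then $1/\gamma\le5.9\,(E/{\rm MeV})$~km, and for the total flux
\begin{equation}\label{numbers}
\begin{aligned}
|\overline P-\overline{P_c}|&\le0.0021\,\xi\,E/{\rm MeV},\\
|\overline P-\overline P_{\rm vac}|&\le0.0066\,\xi\,E/{\rm MeV}.
\end{aligned}
\end{equation}
In this range the few-percent estimate is thus a proven statement.

These are worst-case bounds, and the typical shift is smaller. To first order in $V$, neglecting the heavier levels, the first term of Eq.~(\ref{closed}) changes by
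\begin{equation}
2\sqrt{p_1p_2}\,(p_1-p_2)\,\frac{v(R)+v(r)}{k}\,{\rm Re}\,M_{12},
\end{equation}
where the phases are such that $U_{ei}>0$. Standard matter has $M_{12}=0.45$, which gives $+0.4\%$ at 2.5~MeV, close to Ref.~\cite{wan}. The large NSI of Ref.~\cite{yan} lie outside the range of Eq.~(\ref{numbers}); they have $M_{12}\simeq-2.7$, which gives $-2.4\%$. This is the size reported there. The opposite sign found there corresponds to the neutrino sign of $V$, which is the one in that paper's evolution equation.

\subsection{A resonance in the mantle}

Let $|1\rangle,|2\rangle,|3\rangle$ be the usual purely active states, with normal ordering, and put $H_a=k|2\rangle\langle2|+k_{31}|3\rangle\langle3|$. Let $\sigma_{x,y,z}$ be the Pauli matrices on the pair $(|1\rangle,|s\rangle)$, and $\Pi_0$ the projector on that pair. Choose $\epsilon=-8.5\,\Pi_s$ and
\begin{equation}\label{model}
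H=H_a+g\sigma_x+8(v-g)\Pi_s-v\Pi_e ,
\end{equation}
where $g=2.237\times10^{-3}\ {\rm km}^{-1}({\rm MeV}/E)$.

In vacuum the pair mixes with $\tan2\alpha=1/4$. This gives $|U_{e4}|=0.10$, as in Ref.~\cite{yan}, and $m_1^2-m_4^2=7.3\times10^{-6}$~eV$^2$. The potential has the sign and size considered for eV-scale states in Ref.~\cite{cp}. In propagation it is equivalent to a flavor-universal active NSI, so three-flavor oscillation fits do not constrain it.

Write $H=H_d+W$, where $H_d$ commutes with $\Pi_0$ and $W$ is off-diagonal. Then $\|W\|=\sqrt{p_1(1-p_1)}\,v=0.468\,v$. Up to a constant, $H_d$ acts on the pair as $g(y\sigma_z+\sigma_x)$, with
\begin{equation}\label{y}
y=4-\frac{(8+p_1)v}{2g}=4\left(1-\frac{\rho E}{\rho_*E_*}\right).
\end{equation}
Here $\rho_*=4.85$~g/cm$^3$ and $E_*=2.2$~MeV. The lower mantle is therefore resonant near the peak of the detected spectrum.

First give the whole Earth the density $\rho_*$, keeping the activities of Table~\ref{earth}. Equation~(\ref{vac}) is then exact with the eigenvalues and mixings in matter. To leading order in $v/k$ these are those of $H_d$. The pair is split by $2g\sqrt{1+y^2}$ and has electron contents $\frac12p_1(1\pm y/\sqrt{1+y^2})$.

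The interference with levels 2 and 3 changes only at order $(g+v)/k$, because the derivative of the bracket in Eq.~(\ref{vac}) with respect to $\ln k_{ji}$ is at most 2. Relative to the three-flavor value $\overline P_3$,
\begin{equation}\label{uniform}
\overline P-\overline P_3=-\frac{p_1^2}{1+y^2}\,\overline{\sin^2\!\big(gL\sqrt{1+y^2}\big)}+O\!\left(\frac{g+v}{k}\right),
\end{equation}
where $g/k$ and $v/k$ are about 0.01.

At $E_*$, Eq.~(\ref{measure}) gives $\overline{\sin^2gL}=0.25$, 0.29, 0.48 and 0.52 for the four layers. The mantle value of $\overline P$ falls from 0.55 to 0.32, a loss of 42\%. The total falls from 0.56 to 0.42, a loss of 25\%. The resonance is broad: the mantle loss is 27\% at 1.8~MeV, 32\% at 2.5~MeV and 8\% at 3.3~MeV.

Both ingredients are needed. With $g=0$ the NSI does nothing. With $\epsilon=0$ we have $y=3.9$, and the mantle loss is 2.5\%. The mechanism requires only a large $M_{11}-M_{ss}$. The NSI values of Ref.~\cite{yan} give $M_{11}-M_{ss}\simeq6$, so they too produce a mantle loss near 40\% if the splitting is $5\times10^{-6}$~eV$^2$.

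\subsection{The resonance in a nonuniform Earth}

We now bound $\overline P$ for the full four-level system, without expanding and without assuming spherical symmetry. For a function $f$ define
\begin{equation}
\tau[f]=\int\frac{d\Omega}{4\pi}\int|df| ,
\end{equation}
where the inner integral runs along a ray. We assume the following, with densities in g/cm$^3$:
\begin{enumerate}
\item $2.0\le E/{\rm MeV}\le2.4$.
\item $\rho\le13.1$ everywhere, and $\rho\le5.6$ at the sources.
\item The total variation of $\rho$ on each chord, including the steps at the surface, is at most 26.4.
\item $\tau[w]\le4.6\times10^{-4}$~km$^{-1}$.
\end{enumerate}
The conditions on $\rho$ hold for mantle sources in both PREM and Table~\ref{earth}. The last condition is checked below.

\emph{The population of the pair.} The spectrum of $H_d$ on the pair lies below $\max(-p_1v,\,8v-8g)+g$. The rest lies above $k-(1-p_1)v$. The gap is thus at least $\Gamma=0.064$~km$^{-1}$. By the min--max principle, $W$ does not move either set of levels into this gap. Let $\Pi(x)$ project on the two lowest levels of $H$.

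If the spectrum of a Hermitian $A$ lies above that of a Hermitian $B$ by $\Gamma$, then $AZ-ZB=C$ implies $\|Z\|\le\|C\|/\Gamma$ \cite{dk}. Applying this to $Z=(1-\Pi_0)\Pi$ gives
\begin{equation}
\delta\equiv\|\Pi-\Pi_0\|\le\|W\|/\Gamma .
\end{equation}
So $\delta\le0.019$ everywhere and $\delta\le0.008$ at the sources. Applying it to $Z=(1-\Pi)(d\Pi)\Pi$, with $dH=(8\Pi_s-\Pi_e)dv$, gives
\begin{equation}
\|d\Pi\|\le(\tfrac12+8\delta)\,|dv|/\Gamma .
\end{equation}
The total variation of $\Pi$ on a chord is therefore at most $\nu=0.052$.

Outside the Earth $\Pi=\Pi_0$, and at the detector $\langle\Pi_0\rangle=p_1$. Since $\Pi$ commutes with $H$, we have $d\langle\Pi\rangle=\langle d\Pi\rangle$. Also, $\|\Pi(x)-\Pi_0\|$ is at most the variation on the rest of the chord. At every point, then,
\begin{equation}\label{pop}
\langle\Pi\rangle,\ \langle\Pi_0\rangle\le n\equiv p_1+\nu=0.728 .
\end{equation}

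\emph{The fast oscillations.} On the active states define
\begin{equation}
X=\sum_{j\ne l}\frac{\sqrt{p_jp_l}}{i(k_j-k_l)}\,|j\rangle\langle l| ,\qquad\|X\|\le\frac{0.46}{k}.
\end{equation}
Then $\Pi_e=\sum_jp_j|j\rangle\langle j|+i[H_a,X]$. The matrix $X$ commutes with $\Pi_s$, and its commutators with $\sigma_x$ and $\Pi_e$ have norm at most $\|X\|$. Equation~(\ref{ray}) with $Y=X$ and $f=w$ gives
\begin{equation}
\Big|\overline{\langle i[H_a,X]\rangle}\Big|\le\|X\|\,\big(\tau[w]+g+\overline v\big)\le0.015 .
\end{equation}
Since $p_3<p_2$,
\begin{equation}
\sum_jp_j|j\rangle\langle j|\le p_2+\left(\frac{p_1}2-p_2\right)\Pi_0+\frac{p_1}2\sigma_z .
\end{equation}
Together with Eq.~(\ref{pop}), these give
\begin{equation}\label{step2}
\overline P\le0.3433+0.338\,\overline{\langle\sigma_z\rangle}.
\end{equation}

\emph{The resonant pair.} Splitting $\sigma_z$ into blocks with respect to $\Pi$ shows that $\|\sigma_z-\Pi\sigma_z\Pi\|\le\delta+\delta^2$. For $Y=\Pi\sigma_y\Pi$ we have
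\begin{equation}
i[H,Y]=2g\,\Pi(y\sigma_x-\sigma_z)\Pi+\Pi\,i[W,\sigma_y]\,\Pi .
\end{equation}
The commutator $[W,\sigma_y]$ is off-diagonal with respect to $\Pi_0$, so the last term has norm at most $2\delta\|W\|$. For any function $c(\vec r)$ between 0 and 1 it follows that
\begin{equation}\label{step3}
\begin{aligned}
\langle\sigma_z\rangle\le{}&\big\langle\Pi[(1-c)\sigma_z+cy\sigma_x]\Pi\big\rangle-\frac{c}{2g}\langle i[H,Y]\rangle\\
&+\delta+\delta^2+\delta\|W\|/g .
\end{aligned}
\end{equation}
The first term is at most $n\sqrt{(1-c)^2+c^2y^2}$. The second line is at most 0.0125 at the sources.

For the commutator term use Eq.~(\ref{ray}) with $f=cw$. We have $|\langle Y\rangle|\le n$, $\int\|dY\|\le2\nu$ and $\max f\le\frac12\int|df|$. The flux average of $c\langle i[H,Y]\rangle$ is thus at most $(n+\nu)\tau[cw]$ in modulus. Substituting in Eq.~(\ref{step2}) and rounding up, we obtain
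\begin{equation}\label{main}
\boxed{\;\overline P\le0.348+0.247\,\overline{\sqrt{(1-c)^2+c^2y^2}}+0.264\,\frac{\tau[cw]}{2g}.\;}
\end{equation}
The detuning enters only at the sources. The shape of the density profile elsewhere on the path has dropped out.

To evaluate Eq.~(\ref{main}), keep the activities of Table~\ref{earth}. Let each mantle layer have the tabulated flux-weighted mean density and a relative rms spread $\varsigma$. With $z=\rho E/\rho_*E_*$, the mean square of $y$ in the layer is
\begin{equation}
y_{\rm rms}^2=16\,[(1-z)^2+\varsigma^2z^2].
\end{equation}
Choose $c=1/(1+y_{\rm rms}^2)$ in each layer. By concavity, the square root then averages to at most $y_{\rm rms}/\sqrt{1+y_{\rm rms}^2}$ there.

A ball of radius $a$ subtends a fraction $\frac12(1-\sqrt{1-a^2/R^2})$ of all directions. A function equal to $f_U$ in the upper mantle and $f_L$ in the lower mantle therefore has
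\begin{equation}
\tau[f]=2\,(0.456f_U+0.277|f_L-f_U|+0.081f_L).
\end{equation}
In units of $10^{-4}$~km$^{-1}$, $(w_U,w_L)=(3.06,4.12)$ for the whole mantle and $(0,6.40)$ for the lower mantle alone. Both satisfy the fourth assumption.

The results are in Table~\ref{bounds}. In the layered Earth ($\varsigma=0$) the loss at 2.2~MeV is at least 25\% for the lower mantle and 16\% for the whole mantle. The value $\varsigma=0.07$ corresponds to a lower-mantle density that rises linearly from 4.4 to 5.6~g/cm$^3$, as in PREM. The guaranteed losses are then 14\% and 9\%.

\begin{table}[t]
\caption{Upper bounds on $\overline P$ from Eq.~(\ref{main}). The standard value is 0.549.}
\label{bounds}
\begin{tabular}{lcccc}
\hline
Sources & $\varsigma$ & 2.0 MeV & 2.2 MeV & 2.4 MeV\\
\hline
Lower mantle & 0 & 0.481 & 0.408 & 0.490\\
Lower mantle & 0.07 & 0.494 & 0.470 & 0.508\\
Whole mantle & 0 & 0.508 & 0.457 & 0.503\\
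Whole mantle & 0.07 & 0.517 & 0.497 & 0.515\\
\hline
\end{tabular}
\end{table}

\subsection{Other experiments}

Apply Eq.~(\ref{leak}) to the model with $Q=\Pi_s$. Then $\Theta=gL$, and $A_0$ is the standard three-flavor amplitude in the same matter. Every active oscillation probability, for neutrinos or antineutrinos and in any density profile, changes by at most $(gL)^2$.

This bound is below 0.005 at JUNO ($L=52.5$~km, $E\ge1.8$~MeV). It is 0.01 for KamLAND at 180~km and 4~MeV, and 0.02 for atmospheric neutrinos at 200~MeV, falling as $E^{-2}$. For accelerator beams it is below $10^{-4}$.

For neutrinos the potential changes sign. The sterile diagonal entry then lies below all active levels by at least $8g$, so there is no level crossing in the Sun. In the usual adiabatic treatment, the daytime solar fluxes change only through the sterile content of $\nu_1$, which is $\sin^2\alpha=1.5\%$.

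The bound is weak for reactors about 1000~km away, where $gL\simeq0.56$ at 4~MeV. The reactor sample of Borexino \cite{borexino} and the geoneutrino data themselves can therefore test the model. We have not fitted these data. Nor have we examined supernova and cosmological limits, or limits on the mediator of the new force.

\section{Conclusion}

We have identified when sterile neutrinos and NSI leave the geoneutrino flux nearly unchanged. The matter effect is small if all level gaps are large compared with the potential, Eq.~(\ref{vacbound}). In that case Eq.~(\ref{closed}) gives the flux with a known error. The sterile effect is small for any masses if the angle in Eq.~(\ref{theta}) is small.

When both conditions fail, the few-percent estimate of Ref.~\cite{yan} can fail too, at the same value of $|U_{e4}|$. A mixing that alone removes 2.5\% of the mantle flux, and a potential that alone removes none, together remove 42\% at resonance in a uniform Earth. Equation~(\ref{main}) proves that a substantial mantle loss survives layering and three-dimensional density variations. It is only a lower limit on the loss, and our figure for the total flux applies only to the uniform Earth.

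Such a resonance would make geoneutrino measurements underestimate the radiogenic heat of the mantle. Its signature is a broad dip in the spectrum from distant sources, at the energy where $\rho E=\rho_*E_*$.

\end{document}
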